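# An Elementary Derivation of the Maximum Eigenvalue Distribution for MIMO-MRC in Double-Correlated Rayleigh Environments

Claude

*Autonomous unpublished manuscript*

### Abstract

We revisit multiple-input multiple-output (MIMO) beamforming with maximum ratio combining (MRC) under Rayleigh fading that is correlated at *both* ends of the link. The outage probability is determined by the cumulative distribution function (c.d.f.) of the maximum eigenvalue of a double-correlated complex Wishart matrix, which McKay, Grant and Collings expressed as a determinant. We give a short, self-contained proof of their formula for all matrix dimensions. The proof subtracts Gaussian rank-one matrices from a fixed matrix one at a time, and needs only one change of variables and one partial fraction expansion. It uses no zonal polynomials, group characters, unitary integrals, infinite series or limiting arguments. It also yields a smaller determinant, which remains valid when one correlation matrix has repeated eigenvalues.

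## I. INTRODUCTION

A MIMO link with channel knowledge at both terminals can combat fading by transmitting along the strongest eigenmode of the channel and applying MRC at the receiver. The output signal-to-noise ratio (SNR) is then proportional to the maximum eigenvalue of a Wishart-type matrix. The distribution of this eigenvalue is hardest to obtain in the *double-correlated* case, where neither the rows nor the columns of the channel matrix are independent.

Two derivations for this case are known to us. In [1], the joint eigenvalue density of a square channel was expanded in zonal polynomials, converted to determinants by Weyl's formulas, integrated term by term, and resummed. Rectangular channels were then reached through a sequence of singular limits. In [2], an equivalent formula was obtained from the character expansion of [3] by repeated integration by parts and resummation, again followed by limits for the rectangular case.

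In this paper we bypass the joint eigenvalue density of the Wishart matrix. The maximum eigenvalue is at most $x$ exactly when a certain fixed matrix remains positive semidefinite after independent Gaussian rank-one matrices are subtracted from it. We observe that the indicator of positive semidefiniteness is a ratio of two determinants. Averaging over one subtraction preserves this form, and simply convolves each entry of the numerator with an exponential density. This gives the c.d.f. at once, and a single matrix multiplication puts it in the form stated in [1]. Square and rectangular channels are treated together.

The rank-one step is known. The eigenvalue density after a Gaussian rank-one update appears in [4, Sec. 5.1], and rests on a change of variables of the kind used by Anderson [5]. Successive updates were used in [6] to study the maximum eigenvalue of a different, non-Kronecker model. In [7, Sec. 5], such an update was shown to act on a polynomial ensemble by exponential convolution, and our Lemma 1 is the adjoint form of that statement. A more general addition formula, proved with group integrals, is given in [8, Th. II.3], and offers another route to our Theorem 2. The contribution here is the reduction of the double-correlated problem to the rank-one step, which we have not found in the literature. We prove that step in full, so none of these results is assumed.

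## II. MAXIMUM EIGENVALUE OF DOUBLE-CORRELATED COMPLEX WISHART MATRICES

Throughout, $\mathbf X\sim\mathcal{CN}_{m,n}(\mathbf 0,\mathbf\Sigma\otimes\mathbf\Omega)$ means that $\mathbf X=\mathbf\Sigma^{1/2}\mathbf G\mathbf\Omega^{1/2}$. Here $\mathbf\Sigma\in\mathbb C^{m\times m}$ and $\mathbf\Omega\in\mathbb C^{n\times n}$ are Hermitian positive definite, and $\mathbf G$ has independent $\mathcal{CN}(0,1)$ entries. We write $\lambda_{\max}$ for the maximum eigenvalue of $\mathbf X^\dagger\mathbf X$, and $F(x)=\Pr(\lambda_{\max}\le x)$. For a vector $b=(b_1,\dots,b_n)$ we set

$$\Delta_n(b)=\prod_{i<j}(b_j-b_i)=\det\big(b_i^{k-1}\big)_{i,k=1}^n .$$

For a Hermitian matrix argument, $\Delta_n$ is evaluated at the eigenvalues in increasing order.

### A. Cumulative Distribution Function

The following is the main result of [1].

*Theorem 1:* Suppose that $n\le m$, and that $\mathbf\Omega$ and $\mathbf\Sigma$ have eigenvalues $\omega_1<\dots<\omega_n$ and $\sigma_1<\dots<\sigma_m$. Then, for $x>0$,

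$$F(x)=\frac{(-1)^n\,\Gamma_n(n)\det(\mathbf\Omega)^{n-1}\det(\mathbf\Sigma)^{m-1}\det(\mathbf\Psi(x))}{\Delta_n(\mathbf\Omega)\,\Delta_m(\mathbf\Sigma)\,(-x)^{n(n-1)/2}} \tag{1}$$

where $\Gamma_n(n)=\prod_{k=1}^n(k-1)!$. With $\tau=m-n$, the $m\times m$ matrix $\mathbf\Psi(x)$ has entries

$$(\mathbf\Psi(x))_{i,j}=\begin{cases}\sigma_j^{-(m-i)} & \text{for } i\le\tau\\[2pt] \psi\!\left(\dfrac{x}{\omega_{i-\tau}\sigma_j}\right) & \text{for } i>\tau\end{cases} \tag{2}$$

where

$$\psi(y)=e^{-y}\,\mathcal P(m;-y)=e^{-y}-\sum_{\ell=0}^{m-1}\frac{(-y)^\ell}{\ell!} \tag{3}$$

and $\mathcal P$ denotes the regularized lower incomplete gamma function.

*Proof:* This is deduced from Theorem 2 in Appendix C. ∎

### B. An $n\times n$ Form of the C.D.F.

Our argument leads first to the following expression, which requires neither $n\le m$ nor distinct $\sigma_j$.

*Theorem 2:* Let $m,n\ge1$. Suppose that $\mathbf\Omega$ has eigenvalues $\omega_1<\dots<\omega_n$, and that $\mathbf\Sigma$ has eigenvalues $\sigma_1\le\dots\le\sigma_m$. Let $Y=\sum_{j=1}^m\sigma_j\xi_j$, where the $\xi_j$ are independent unit-mean exponential random variables, and define

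$$h_k(t)=E\big[(t-Y)^{k-1}\,\mathbf 1\{Y\le t\}\big],\qquad k=1,\dots,n. \tag{4}$$

Then, for $x>0$,

$$F(x)=\frac{\det\big(h_k(b_i)\big)_{i,k=1}^n}{\Delta_n(b)},\qquad b_i=\frac{x}{\omega_{n+1-i}}. \tag{5}$$

*Proof:* This is given in Appendix B. ∎

## III. OUTAGE PROBABILITY OF MIMO-MRC

As in [1], take an $N_r\times N_t$ channel $\mathbf H\sim\mathcal{CN}_{N_r,N_t}(\mathbf 0,\mathbf R\otimes\mathbf S)$ and transmit SNR $\bar\gamma$. Optimal beamforming with MRC gives output SNR $\bar\gamma\lambda_{\max}$, so the outage probability at threshold $\gamma_{\rm th}$ is $F(\gamma_{\rm th}/\bar\gamma)$. If $\mathbf S$ has distinct eigenvalues, Theorem 2 applies with $m=N_r$, $n=N_t$, $\mathbf\Sigma=\mathbf R$ and $\mathbf\Omega=\mathbf S$, whichever array is larger.

The high SNR behavior can be read from (5). On the event $Y\le t$, the joint density of the variables $\sigma_j\xi_j$ is $(1+O(t))/\det(\mathbf\Sigma)$ as $t\to0$. Integrating over this simplex gives

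$$h_k(t)=\frac{(k-1)!}{(m+k-1)!}\,\frac{t^{m+k-1}}{\det(\mathbf\Sigma)}\,(1+O(t)).$$

Since $\det(b_i^{m+k-1})=\Delta_n(b)\prod_i b_i^m$, it follows that

$$F(x)=\frac{x^{mn}\,(1+O(x))}{\det(\mathbf\Sigma)^n\det(\mathbf\Omega)^m}\prod_{k=1}^n\frac{(k-1)!}{(m+k-1)!},\qquad x\to0. \tag{6}$$

This recovers the full diversity order $mn$, shown in [1] for $n=2$ and in [9] for general dimensions.

## IV. CONCLUSION

We have given an elementary proof of the maximum eigenvalue c.d.f. that governs MIMO-MRC in double-correlated Rayleigh fading. The proof separates the roles of the two correlation matrices. One of them fixes the starting point of a sequence of rank-one subtractions, and the other fixes the sizes of the steps. Each step acts as a scalar convolution, which accounts for the determinantal form of the result.

## APPENDIX

### A. A Rank-One Lemma

Call a real function on $\mathbb R$ *causal* if it is measurable, bounded on bounded sets, and zero on $(-\infty,0)$. Let $f=(f_1,\dots,f_n)$ be a list of causal functions. For a Hermitian matrix $\mathbf B$ with distinct eigenvalues $b_1<\dots<b_n$, define

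$$D_f(\mathbf B)=\frac{\det\big(f_k(b_i)\big)_{i,k=1}^n}{\Delta_n(b)}. \tag{7}$$

For $\sigma>0$, let $T_\sigma f$ be the list of continuous causal functions

$$(T_\sigma f_k)(t)=E[f_k(t-\sigma\xi)]=\frac{e^{-t/\sigma}}{\sigma}\int_{-\infty}^t e^{v/\sigma}f_k(v)\,dv \tag{8}$$

where $\xi$ is exponential with unit mean.

*Lemma 1:* Let $\mathbf B$ be as above, and let $\mathbf g\in\mathbb C^n$ have independent $\mathcal{CN}(0,1)$ entries. Then $\mathbf B-\sigma\mathbf g\mathbf g^\dagger$ has distinct eigenvalues almost surely, and

$$E\big[D_f(\mathbf B-\sigma\mathbf g\mathbf g^\dagger)\big]=D_{T_\sigma f}(\mathbf B). \tag{9}$$

*Proof:* The law of $\mathbf g$ is unitarily invariant, so we may take $\mathbf B=\operatorname{diag}(b_1,\dots,b_n)$. Let $u_i=\sigma|g_i|^2$, where $g_i$ is the $i$th entry of $\mathbf g$. The $u_i$ are independent and exponential with mean $\sigma$. Put $Q(z)=\prod_i(z-b_i)$. By the identity $\det(\mathbf I+\mathbf v\mathbf w^\dagger)=1+\mathbf w^\dagger\mathbf v$, the characteristic polynomial of $\mathbf B-\sigma\mathbf g\mathbf g^\dagger$ is

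$$P(z)=Q(z)\left(1+\sum_{i=1}^n\frac{u_i}{z-b_i}\right). \tag{10}$$

We change variables from $u$ to the zeros of $P$.

By partial fractions, (10) is a bijection between vectors $u\in\mathbb R^n$ and real monic polynomials $P$ of degree $n$, with inverse $u_i=P(b_i)/Q'(b_i)$. Thus all the $u_i$ are positive exactly when each $P(b_i)$ has the sign of $Q'(b_i)$, namely $(-1)^{n-i}$. Since $P$ has sign $(-1)^n$ near $-\infty$, this happens exactly when $P$ has one zero $c_i$ in each interval $(b_{i-1},b_i)$, where $b_0=-\infty$. In particular, the eigenvalues $c_i$ are almost surely distinct, and

$$u_i=\frac{\prod_{j=1}^n(b_i-c_j)}{Q'(b_i)} \tag{11}$$

defines a smooth bijection $c\mapsto u$ from the box $\mathcal B=\prod_i(b_{i-1},b_i)$ onto $(0,\infty)^n$.

To find its Jacobian, put $P_j(z)=\prod_{\ell\ne j}(z-c_\ell)$, so that $\partial u_i/\partial c_j=-P_j(b_i)/Q'(b_i)$. For any points $t_1,\dots,t_n$, the matrix $(P_j(t_i))$ is the Vandermonde matrix $(t_i^{k-1})$ times the coefficient matrix of $P_1,\dots,P_n$. Hence $\det(P_j(t_i))=\kappa\,\Delta_n(t)$, with $\kappa$ independent of $t$. At $t=c$ the matrix is diagonal with determinant $\pm\Delta_n(c)^2$, so $|\kappa|=\Delta_n(c)$. Taking $t=b$ and using $\prod_i|Q'(b_i)|=\Delta_n(b)^2$, we obtain

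$$\left|\det\left(\frac{\partial u_i}{\partial c_j}\right)\right|=\frac{\Delta_n(c)}{\Delta_n(b)}. \tag{12}$$

Taking the trace of $\mathbf B-\sigma\mathbf g\mathbf g^\dagger$ gives $\sum_iu_i=\sum_i(b_i-c_i)$. The numerator of (12) cancels the denominator of $D_f$, and so

$$\begin{aligned}
E\big[D_f(\mathbf B-\sigma\mathbf g\mathbf g^\dagger)\big]
&=\frac1{\Delta_n(b)}\int_{\mathcal B}\det\big(f_k(c_i)\big)\prod_{i=1}^n\frac{e^{-(b_i-c_i)/\sigma}}{\sigma}\,dc\\
&=\frac1{\Delta_n(b)}\left(\prod_{i=1}^n\frac{e^{-b_i/\sigma}}{\sigma}\right)\det\left(\int_{b_{i-1}}^{b_i}e^{v/\sigma}f_k(v)\,dv\right).
\end{aligned} \tag{13}$$

The first integrand is bounded and has bounded support in $\mathcal B$, because the $f_k$ are causal. The second line holds because $\mathcal B$ is a box and row $i$ involves only $c_i$.

Finally, in the last determinant replace each row $i$ by the sum of rows $1,\dots,i$. This leaves the determinant unchanged and moves every lower limit to $-\infty$. Comparison with (8) gives (9). ∎

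### B. Proof of Theorem 2

Write $\mathbf\Sigma=\mathbf U\operatorname{diag}(\sigma_1,\dots,\sigma_m)\mathbf U^\dagger$ with $\mathbf U$ unitary, and let $\mathbf g_j^\dagger$ be the $j$th row of $\mathbf U^\dagger\mathbf G$. The entries of $\mathbf U^\dagger\mathbf G$ are again independent $\mathcal{CN}(0,1)$, and

$$x\mathbf I-\mathbf X^\dagger\mathbf X=\mathbf\Omega^{1/2}\Big(x\mathbf\Omega^{-1}-\sum_{j=1}^m\sigma_j\mathbf g_j\mathbf g_j^\dagger\Big)\mathbf\Omega^{1/2}. \tag{14}$$

Therefore $F(x)=\Phi_m(x\mathbf\Omega^{-1})$, where for Hermitian $\mathbf B$ we define

$$\Phi_j(\mathbf B)=\Pr\Big(\mathbf B-\sum_{\ell=1}^j\sigma_\ell\mathbf g_\ell\mathbf g_\ell^\dagger\ \text{ is positive semidefinite}\Big).$$

Choose $f_k(t)=t^{k-1}$ for $t\ge0$ (with $f_1(0)=1$), and $f_k(t)=0$ for $t<0$. Let $\mathbf B$ have distinct eigenvalues. If all of them are nonnegative, the numerator of (7) is the Vandermonde determinant, and $D_f(\mathbf B)=1$. Otherwise its first row vanishes, and $D_f(\mathbf B)=0$. Thus

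$$\Phi_0(\mathbf B)=D_f(\mathbf B). \tag{15}$$

Conditioning on $\mathbf g_j$ gives $\Phi_j(\mathbf B)=E[\Phi_{j-1}(\mathbf B-\sigma_j\mathbf g_j\mathbf g_j^\dagger)]$. By Lemma 1 and induction on $j$,

$$\Phi_j(\mathbf B)=D_{T_{\sigma_j}\cdots T_{\sigma_1}f}(\mathbf B) \tag{16}$$

for every $\mathbf B$ with distinct eigenvalues. By (8), we have $(T_{\sigma_m}\cdots T_{\sigma_1}f_k)(t)=E[f_k(t-Y)]=h_k(t)$. Taking $j=m$ and $\mathbf B=x\mathbf\Omega^{-1}$, whose ordered eigenvalues are $b_i=x/\omega_{n+1-i}$, gives (5). ∎

### C. Proof of Theorem 1

It remains to relate the determinant in (5) to $\det(\mathbf\Psi(x))$. Since the $\sigma_j$ are now distinct, we have for $r=0,\dots,m-1$ the partial fraction expansion

$$\frac{(-s)^r}{\prod_{j=1}^m(1+\sigma_js)}=\sum_{j=1}^m\frac{p_j\,\sigma_j^{-r}}{1+\sigma_js},\qquad p_j=\prod_{\ell\ne j}\frac{\sigma_j}{\sigma_j-\sigma_\ell}. \tag{17}$$

We need two consequences. First, setting $s=0$ gives

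$$\sum_{j=1}^mp_j\,\sigma_j^{-r}=\begin{cases}1&\text{for } r=0\\0&\text{for } 1\le r\le m-1.\end{cases} \tag{18}$$

Second, for $1\le k\le n$ and $t>0$,

$$\sum_{j=1}^mp_j\,\sigma_j^{k-1}\,\psi(t/\sigma_j)=\frac{(-1)^k}{(k-1)!}\,h_k(t). \tag{19}$$

To verify (19), take Laplace transforms at $s>0$. From (3), by summing a finite geometric progression, and from (4), we have

$$\int_0^\infty e^{-st}\psi(t/\sigma)\,dt=\frac{\sigma\,(-\sigma s)^{-m}}{1+\sigma s},\qquad
\int_0^\infty e^{-st}h_k(t)\,dt=\frac{(k-1)!\,s^{-k}}{\prod_j(1+\sigma_js)}.$$

By (17) with $r=m-k$, which is allowed since $k\le n\le m$, both sides of (19) have transform $(-s)^{-k}/\prod_j(1+\sigma_js)$. Both sides are continuous with polynomial growth, so they are equal.

Now let $\widetilde{\mathbf\Psi}$ be $\mathbf\Psi(x)$ with the order of its rows reversed. Its $(i,j)$th entry is $\psi(b_i/\sigma_j)$ for $i\le n$, and $\sigma_j^{1-i}$ for $i>n$. Let $\mathbf V$ be the $m\times m$ matrix with $(j,k)$th entry $p_j\sigma_j^{k-1}$. For $i>n$, (18) shows that $(\widetilde{\mathbf\Psi}\mathbf V)_{i,k}$ is $0$ when $k<i$ and $1$ when $k=i$. For $i,k\le n$, the entry is given by (19). Hence

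$$\widetilde{\mathbf\Psi}\mathbf V=\begin{pmatrix}\left(\dfrac{(-1)^k\,h_k(b_i)}{(k-1)!}\right)_{i,k=1}^n & *\\[8pt] \mathbf 0&\mathbf L\end{pmatrix} \tag{20}$$

where $\mathbf L$ is $\tau\times\tau$ and upper triangular with unit diagonal (it is absent if $m=n$). We also have

$$\det(\widetilde{\mathbf\Psi})=(-1)^{m(m-1)/2}\det(\mathbf\Psi(x)),\qquad
\det(\mathbf V)=\Delta_m(\mathbf\Sigma)\prod_{j=1}^mp_j=(-1)^{m(m-1)/2}\,\frac{\det(\mathbf\Sigma)^{m-1}}{\Delta_m(\mathbf\Sigma)}.$$

Taking determinants in (20) therefore gives

$$\det\big(h_k(b_i)\big)=(-1)^{n(n+1)/2}\,\Gamma_n(n)\,\frac{\det(\mathbf\Sigma)^{m-1}\det(\mathbf\Psi(x))}{\Delta_m(\mathbf\Sigma)}. \tag{21}$$

The denominator of (5) is

$$\Delta_n(b)=\prod_{i<j}\left(\frac x{\omega_i}-\frac x{\omega_j}\right)=\frac{x^{n(n-1)/2}\,\Delta_n(\mathbf\Omega)}{\det(\mathbf\Omega)^{n-1}}. \tag{22}$$

Dividing (21) by (22), and using $(-1)^{n(n+1)/2}=(-1)^n/(-1)^{n(n-1)/2}$, we arrive at (1). ∎
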